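# Bounds on Energy Absorption at Any Positive Temperature in Quantum Systems with Random Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins with random, sign-changing couplings that decay as $1/r^\alpha$, $\alpha>d/2$, are known to absorb energy from a fast drive at an exponentially small rate, to lowest order in both the drive amplitude and the inverse temperature. In this Letter we prove the exponential bound at every positive temperature, uniformly in system size, and determine the optimal temperature dependence of its frequency scale. We then go beyond linear response. A thermal state driven locally, at any fixed amplitude, stays close to equilibrium for a time exponential in the frequency $\omega$. For local or global drives, and for thermal or product initial states, an effective Hamiltonian is nearly conserved for a time of order $(\omega/\ln\omega)^{\alpha/(d-\alpha)}$ when $d/2<\alpha<d$. An explicit example shows that this power cannot be improved in the class of models considered.

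*Introduction.* — Solid-state spin ensembles and trapped ions are well isolated many-body systems with power-law interactions. Periodic driving is routinely used to reshape their dynamics [1]. The regimes created in this way last only until the system absorbs appreciable energy from the drive, so one wants bounds on absorption that do not deteriorate with system size.

Such bounds are well established when the couplings of each spin are absolutely summable, which in $d$ dimensions means $\alpha>d$. Heating is then exponentially slow in the frequency, both in linear response at any temperature [2,3] and nonperturbatively [4–7]. For $\alpha\le d$, the local energy scale in these results diverges with the volume.

Ho, Protopopov and Abanin [8] showed that random signs extend the linear response bound to $\alpha>d/2$, at leading order in the inverse temperature $\beta$. In that limit the state does not depend on the disorder, and averaging removes every term in which some coupling occurs only once. At finite temperature the spins align with the couplings, and this cancellation is lost. Reference [8] left open both the finite-temperature and the nonperturbative problem. Related work includes operator growth bounds for random Hamiltonians [9] and a thermal bound on nested commutators in the Sachdev-Ye-Kitaev model [10]. The latter concerns the annealed average, in which the partition function is averaged separately.

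In this Letter we treat the quenched Gibbs state at any $\beta<\infty$, including any spin-glass phase. We prove exponential suppression of absorption for all $\alpha>d/2$ and obtain two nonperturbative bounds. All three follow from one estimate on nested commutators, which requires no decay of correlations.

*Setup and results.* — Consider $N$ spins of any finite dimension, with Hamiltonian

$$H=\sum_\mu J_\mu O_\mu+D. \tag{1}$$

Here $\mu$ labels a link between two sites, and $O_\mu$ is a Hermitian operator on that link with $\|O_\mu\|\le1$. The couplings are independent, with $\langle J_\mu\rangle=0$ and $|J_\mu|\le w_\mu$. Angular brackets denote the disorder average.

The operator $D$ does not depend on the couplings. It is a sum of one- and two-site terms of *strength* at most $\kappa$, meaning that the norms of the terms touching any one site add up to at most $\kappa$. Independent random fields are included by conditioning on them. The model of Ref. [8] is a special case, since the moment condition imposed there makes the couplings bounded.

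For a time $\ell\ge0$, define the energy scale

$$\Lambda_\ell=\max\Big\{\kappa,\ \max_i\Big(\sum_{\mu\ni i}w_\mu^2\Big)^{1/2},\ \max_i\sum_{\mu\ni i}\min(w_\mu,\ell w_\mu^2)\Big\}. \tag{2}$$

Suppose that $w_\mu=J/r_\mu^\alpha$ and that distinct sites are at least unit distance apart. Then (Appendix A)

$$\Lambda_\ell\le\kappa+c_{d,\alpha}J\times\begin{cases}(1+\ell J)^{d/\alpha-1},& d/2<\alpha<d,\\ \ln(2+\ell J),&\alpha=d,\\ 1,&\alpha>d,\end{cases} \tag{3}$$

independently of $N$.

Let $\rho=e^{-\beta H}/Z$, with energies $E_a$ and populations $p_a$. Drive $M\le N$ sites with $g\cos(\omega t)V$, where $V=\sum_xV_x$ is a sum of Hermitian single-site terms and $\|V_x\|\le1$. In linear response the absorbed power is proportional to $g^2\omega\sigma(\omega)$, where

$$\sigma(\omega)=\pi\sum_{a,b}(p_a-p_b)|V_{ab}|^2\,\delta(E_b-E_a-\omega). \tag{4}$$

As in Ref. [8], write $\sigma([\omega])=\langle\int_\omega^\infty\sigma(\omega')\,d\omega'\rangle$. Our main result is the following.

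**Theorem 1 (any positive temperature).** *For every $0<\beta<\infty$, with $B=100\Lambda_\beta$,*

$$\Big\langle\int_0^\infty\sigma(\omega)\sinh(\omega/B)\,d\omega\Big\rangle\le200\,M\min\{1,\beta B\}. \tag{5}$$

*In particular, for $\omega\ge B$,*

$$\sigma([\omega])\le500\,M\min\{1,\beta B\}\,e^{-\omega/B}. \tag{6}$$

As $\beta\to0$, Eq. (6) reduces to the bound of Ref. [8], up to numerical constants. It also constrains individual samples. By Markov's inequality applied to Eq. (5), with probability at least $1-\epsilon$ a sample obeys Eq. (6) at all $\omega\ge B$ simultaneously, with an extra factor $1/\epsilon$.

Next we allow a finite drive amplitude. Let $H(t)=H+\sum_xV_x(t)$, where the sum runs over $M$ sites. Each $V_x(t)$ is independent of the couplings and piecewise continuous, with period $T=2\pi/\omega$, zero time average and norm at most $g$. In the next two theorems, $\kappa$ is replaced by $\kappa+g$ in Eq. (2), $t$ is a multiple of $T$, and $C$ denotes an absolute constant.

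**Theorem 2 (effective Hamiltonian).** *Let the initial state be $\rho$, or any state independent of the couplings. In the second case set $\beta=0$. Fix $t_0$, let $B=100\Lambda_{\beta+t_0}$, and suppose $\omega\ge20B$. There is a truncation $H_*$ of the Floquet-Magnus series such that, for $0\le t\le t_0$,*

$$\begin{aligned}\big\langle|\mathrm{Tr}[(\rho(t)-\rho(0))H_*]|\big\rangle&\le CgM\,Bt\,e^{-\omega/2B},\\ \big\langle|\mathrm{Tr}[\rho(t)(H_*-H)]|\big\rangle&\le CgM\,B/\omega.\end{aligned} \tag{7}$$

Keep $\beta$, $\kappa$ and $g$ fixed and use units with $J=1$. By Eq. (3), the energy absorbed per driven site tends to zero as $\omega\to\infty$, uniformly in $N$, for all times up to

$$t_*=c\,(\omega/\ln\omega)^{\alpha/(d-\alpha)}\quad(d/2<\alpha<d),\qquad t_*=e^{c\sqrt\omega}\quad(\alpha=d), \tag{8}$$

where $c>0$ is small enough. For a thermal state under a local drive, the time is exponential for all $\alpha>d/2$.

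**Theorem 3 (stability of the thermal state).** *Let $\rho(0)=\rho$, $B=100\Lambda_\beta$ and $\omega\ge20B$. The Hilbert-Schmidt distance $\Delta(t)=\|\rho(t)^{1/2}-\rho^{1/2}\|_2$ satisfies, for all $t\geq 0$,*

$$\langle\Delta(t)^2\rangle^{1/2}\le C\,(e^{2\beta gM}-1)\Big(\frac B\omega+Bt\,e^{-\omega/10B}\Big). \tag{9}$$

This controls every bounded observable, because $\|\rho(t)-\rho\|_1\le2\Delta(t)$. It also controls the absorbed energy. Measurements of $H$ at times $0$ and $t$ differ by $E$ or more with probability at most $\Delta(t)^2/(1-e^{-\beta E/2})^2$.

Finally, the growth of $B$ with $\beta$ and with $t_0$ is unavoidable under our hypotheses.

**Theorem 4 (optimality).** *Consider spins $1/2$ on $\mathbb Z^d$ with independent symmetric couplings $|J_\mu|\le r_\mu^{-\alpha}$.*

*(a) For $d/2<\alpha\le d$ and large $\beta$, there is a model with $\kappa=0$ and $M=1$ in which $\sigma([\omega])>1$ at a frequency of the order of the right side of Eq. (3), evaluated at $\ell=\beta$.*

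*(b) For $d/2<\alpha<d$ and each large $\omega$, there is a model with $\kappa\le1$ and $g=M=1$, and a product state independent of the couplings, that absorbs energy at least $\omega/25$ within a time $O(\omega^{\alpha/(d-\alpha)})$.*

*Sketch of proof: logic and key ideas.* — Following Refs. [2,4,8], we reduce absorption to the size of nested commutators. We estimate these with three tools.

The first is integration by parts in the disorder. A sum $\sum_\mu J_\mu F_\mu$ is bounded by a fluctuating part of size $(\sum w_\mu^2)^{1/2}$ and a part of size $\sum w_\mu^2$ times a derivative of $F_\mu$. The derivative of the Gibbs state is of order $\beta$. Each weak link therefore contributes $\beta w_\mu^2$, which is summable for $\alpha>d/2$. Physically, this is the Onsager reaction field [11]. Our inequality is a version for bounded variables of a Gaussian identity used by Chatterjee [12] for classical spin glasses.

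The second tool handles noncommutativity. Differentiating $\rho^{1/2}$ inserts $O_\mu$ at an intermediate imaginary time. We therefore bound all expressions with such insertions at once. Insertions do not lengthen the imaginary-time interval, so Hölder's inequality bounds them at no cost. Duhamel expansions and Hölder's inequality are also applied to independent centered interactions in Ref. [13], in a study of thermal scrambling.

The third tool is to remove one commutator at a time, taking a norm after each step. The partition function is then never differentiated twice. This matters because its higher logarithmic derivatives are connected correlation functions, which can grow factorially and would spoil the exponential decay.

To state the resulting estimate, call an operator *fixed* if it does not depend on the couplings, and let $\Lambda=\Lambda_\ell$. A *string* is a nested commutator $\mathrm{ad}_{K_r}\cdots\mathrm{ad}_{K_1}A$, where $\mathrm{ad}_KX=[K,X]$ and $A$ is fixed with $\|A\|\le1$. Each slot $K_j$ is of one of two kinds:

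- A *pinned* slot is a fixed operator of norm at most $1/2$.
- A *free* slot is $\varepsilon\sum_\mu J_\mu O_\mu+D'$, where $\varepsilon\in\{0,1\}$ and $D'$ is a fixed sum of one- and two-site terms of strength at most $\Lambda$.

A *word* is a product, in any order, of:

- strings;
- fixed operators of norm at most one;
- propagators $U(t,t')$ of $H(t)$, whose durations add up to some $\tau$;
- powers $\rho^u$, $u\ge0$, whose exponents add up to $1/2$.

For a fixed initial state, the powers of $\rho$ are replaced by the single factor $\rho(0)^{1/2}$, and $\beta$ is set to zero.

The *anchor* of a word is the union of the supports of the operators $A$ and the pinned slots in its strings. The *order* of a word is the number of sites in its anchor plus the number of its free slots. A combination of words has *weight* $\gamma$ if its coefficients are independent of the couplings and their absolute values sum or integrate to at most $\gamma$.

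For a matrix-valued function of the couplings, set

$$\|F\|_*=\sup\,\langle\|F\|_2^2\rangle^{1/2}. \tag{10}$$

The supremum is over all product distributions with $\langle J_\mu\rangle=0$ and $|J_\mu|\le w_\mu$.

**Lemma 1.** *If $\beta+\tau\le\ell$, every word $F$ with $m$ free slots and order at most $n$ satisfies*

$$\|F\|_*\le(9n\Lambda)^m. \tag{11}$$

This is the growth familiar from absolutely summable interactions, with $\Lambda_\ell$ in place of the divergent sum of couplings. The proof is in Appendix B.

*Linear response to local and global drives.* — We now prove Theorem 1, taking $\ell=\beta$. For odd $k$, let $I_k=\int_0^\infty\omega^k\sigma(\omega)\,d\omega$ and $Y=\mathrm{ad}_H^kV$. Since $\sigma$ is odd in $\omega$, Eq. (4) gives

$$I_k=\frac\pi2\sum_x\mathrm{Tr}\big(\rho\,[V_x,Y]\big). \tag{12}$$

The outer commutator keeps the bound proportional to $M$ without any clustering assumption. Indeed, for a fixed operator $A$ on site $x$ with $\|A\|\le1$, the Jacobi identity gives

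$$[Y,A]=\sum_{j=0}^k(-1)^j\binom kj\,\mathrm{ad}_H^{k-j}\,\mathrm{ad}_V\,\mathrm{ad}_H^{j}A. \tag{13}$$

Both $H$ and $\Lambda V$ are allowed as free slots. Thus $[Y,A]$ is a combination of weight $2^k/\Lambda$ of strings with $k+1$ free slots, anchored at $x$. By Lemma 1, any word-valued expression with $[Y,A]$ in the place of its only string, and with no propagators, has norm at most

$$b_k=\frac{2^k}{\Lambda}\,[9(k+2)\Lambda]^{k+1}\le9e^2\,(k+1)!\,(B/2)^k. \tag{14}$$

Here we used $(k+2)^{k+1}\le e^{k+2}(k+1)!$ and $18e<50$. Since $|\mathrm{Tr}(\rho[V_x,Y])|\le\|[Y,V_x]\rho^{1/2}\|_2$, each term of the sum in Eq. (12) has mean at most $b_k$.

To extract a factor of $\beta$, average over Haar-distributed unitaries $A$ on site $x$. The operator $\int dA\,A^\dagger YA$ commutes with $V_x$, so it may be subtracted from $Y$ in Eq. (12). What remains is $-\int dA\,A^\dagger[Y,A]$. Using $[\rho,V_x]=-\beta\int_0^1\rho^u[H,V_x]\rho^{1-u}du$, we find

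$$\mathrm{Tr}(\rho[V_x,Y])=\beta\int_0^1\!du\!\int\! dA\ \mathrm{Tr}\Big[\big(\rho^{\frac u2}[H,V_x]\rho^{\frac{1-u}2}\big)\big(\rho^{\frac{1-u}2}A^\dagger[Y,A]\rho^{\frac u2}\big)\Big]. \tag{15}$$

The first factor is a word with one free slot and order two, so its norm is at most $18\Lambda$. The second has norm at most $b_k$. The Cauchy-Schwarz inequality, combined with the previous estimate, gives

$$\langle I_k\rangle\le\frac\pi2M\min\{1,18\beta\Lambda\}\,b_k. \tag{16}$$

Because $\sigma(\omega)\ge0$ for $\omega>0$, the left side of Eq. (5) equals $\sum_{k\text{ odd}}\langle I_k\rangle/(k!B^k)$. Now $\sum_{k\text{ odd}}(k+1)2^{-k}=16/9$ and $8\pi e^2<200$, which proves Eq. (5). Equation (6) follows from $\sinh y\ge0.4e^y$ for $y\ge1$. ∎

*Prethermal effective Hamiltonian.* — At finite amplitude we use the truncation of the Floquet-Magnus series introduced in Refs. [4,5], with Lemma 1 replacing their operator norm estimates. After truncation at order $n$, the change of $H_*$ in one period is $T^{n+1}$ times a combination of strings with $n+1$ free slots. It is exponentially small when $n$ is a suitable multiple of $\omega/\Lambda$. These strings must be evaluated in the evolved state, which has had time $t$ to become correlated with the couplings. This is why $\Lambda_{\beta+t_0}$ appears in Theorem 2.

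For Theorem 3 we instead truncate the series for $e^{-\beta H_F/2}$, where $H_F$ is the Floquet Hamiltonian. The result is a nearly invariant vector in the space of matrices with the Hilbert-Schmidt norm. That norm is unitarily invariant, so the errors of successive periods add and the evolved state never has to be estimated. Appendix C contains both proofs, and Appendix D proves Theorem 4.

*Summary and discussion.* — For independent sign-changing couplings with $\alpha>d/2$, linear absorption is exponentially suppressed at every positive temperature. Thermal states withstand local drives of finite amplitude for exponentially long times. Geometry enters only through Eq. (2), so the bounds also cover quantum Sherrington-Kirkpatrick models with bounded couplings, $w_\mu=J/\sqrt N$, for which $\Lambda_\beta\le\kappa+J(1+\beta J)$.

Theorem 4(b) shows that, for $\alpha<d$, exponential suppression in linear response does not by itself imply an exponentially long plateau for product states. The spins can gradually align with the couplings and build up a resonant field.

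The examples in Theorem 4 use couplings that are not identically distributed. For the identically distributed model of Ref. [8], we have not settled whether Eq. (6) holds with a finite $B$ at zero temperature, or whether a global drive requires an exponential time to change the energy density. The correlated couplings of real dipolar systems are also outside our hypotheses.

---

# Supplemental material

## Appendix A: The energy scale for power-law interactions

At most $(3R)^d$ sites lie within a distance $R\ge1$ of any site. Summing over dyadic shells gives $\sum_{r_{ij}\ge R}r_{ij}^{-2\alpha}\le cR^{d-2\alpha}$, where $i$ is fixed and $c$ depends on $d$ and $\alpha$. Similarly, $\sum_{r_{ij}<R}r_{ij}^{-\alpha}$ is at most $cR^{d-\alpha}$, $c\ln(1+R)$ or $c$, for $\alpha<d$, $\alpha=d$ or $\alpha>d$, respectively.

In the last entry of Eq. (2), use $w_\mu$ for distances below $R=(1+\ell J)^{1/\alpha}$ and $\ell w_\mu^2$ for the rest. This gives Eq. (3). On a cubic lattice containing a ball of radius $2R$, the same sums give a matching lower bound on that entry when $\ell J$ is large.

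## Appendix B: Full details of the proof of Lemma 1

### Sums over random couplings

Write $\partial_\nu=\partial/\partial J_\nu$. The norm (10) does not increase when a function is multiplied by a scalar function of modulus at most one. It also does not increase under the substitution $J_\nu\to uJ_\nu$ with $0\le u\le1$, since this preserves the class of distributions.

**Lemma 2.** *Let $\mathcal W$ be a set of links and $v=\sum_{\mu\in\mathcal W}w_\mu^2$. Suppose smooth functions $F_\mu$ satisfy $\|F_\mu\|_*\le a$ and $\|\partial_\nu F_\mu\|_*\le b$ for all $\mu,\nu\in\mathcal W$. Then*

$$\Big\|\sum_{\mu\in\mathcal W}J_\mu F_\mu\Big\|_*\le\sqrt v\,a+2vb. \tag{B1}$$

*Proof.* Let $G_\mu$ be $F_\mu$ evaluated at $J_\mu=0$, and let $G_\mu^\nu$ be $G_\mu$ evaluated at $J_\nu=0$. Integrating the derivative along the relevant coordinate gives

$$\|F_\mu-G_\mu\|_*\le w_\mu b,\qquad\|G_\mu-G_\mu^\nu\|_*\le w_\nu b.$$

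Replacing each $F_\mu$ by $G_\mu$ in Eq. (B1) therefore costs at most $vb$.

Fix an admissible distribution, and let $(\cdot,\cdot)$ be the Hilbert-Schmidt inner product. For $\mu\ne\nu$,

$$\big\langle J_\mu J_\nu(G_\mu,G_\nu)\big\rangle=\big\langle J_\mu J_\nu(G_\mu-G_\mu^\nu,\ G_\nu-G_\nu^\mu)\big\rangle.$$

Indeed, each of the three added inner products is independent of $J_\mu$ or of $J_\nu$, and so contributes zero. The right side is at most $w_\mu^2w_\nu^2b^2$ in modulus. The diagonal terms are at most $w_\mu^2a^2$. Hence $\langle\|\sum J_\mu G_\mu\|_2^2\rangle\le va^2+v^2b^2$, which proves Eq. (B1). ∎

### Words without free slots

Fix $n$ and $\ell$. Let $a_m$ be the supremum of $\|F\|_*$ over all words with $m$ free slots, order at most $n$, and $\beta+\tau\le\ell$. Set $a_{-1}=0$.

A string whose slots are all pinned has operator norm at most one. The Schatten norm $\|\rho^u\|_{1/u}$ equals one, and the exponents in a word add up to $1/2$. Hölder's inequality therefore gives $\|F\|_2\le1$ for every value of the couplings when $m=0$. The same holds for a fixed initial state. Thus $a_0\le1$.

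### Derivative of a word

Let $F$ have $m$ free slots and order at most $n$, and let the link $\nu$ touch its anchor. We claim that

$$\|\partial_\nu F\|_*\le2m\,a_{m-1}+\ell\,a_m. \tag{B2}$$

Differentiating a free slot gives either zero or twice the word in which that slot is pinned to $O_\nu/2$. The anchor gains at most one site and one free slot is lost, so the order does not increase. These terms contribute at most $2ma_{m-1}$.

For the remaining factors, Duhamel's formula gives

$$\begin{aligned}\partial_\nu\rho^u&=-\beta\int_0^u\rho^{u'}O_\nu\,\rho^{u-u'}du'+u\beta\,\mathrm{Tr}(\rho O_\nu)\,\rho^u,\\ \partial_\nu U(t,t')&=-i\int_{t'}^tU(t,t'')\,O_\nu\,U(t'',t')\,dt''.\end{aligned} \tag{B3}$$

Each integrand produces a word with the same strings, the same total exponent and the same total duration. The inserted $O_\nu$ is a fixed factor outside the strings, so it does not change the anchor. The two kinds of integral contribute at most $(\beta/2+\tau)a_m$ in total. Since $|\mathrm{Tr}(\rho O_\nu)|\le1$, the scalar terms contribute at most $(\beta/2)a_m$. This proves Eq. (B2).

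### Removing one free slot

Let $F$ have $m\ge1$ free slots and an anchor $S$ with $s\le n-m$ sites. Choose a string containing a free slot, and consider its innermost free slot. This slot acts on a fixed operator supported in $S$, so only its terms that touch $S$ contribute. Writing $D'=\sum_XD'_X$, we obtain

$$F=2\sum_{X\cap S\ne\emptyset}\|D'_X\|\,F_X+2\varepsilon\sum_{\mu\cap S\ne\emptyset}J_\mu F_\mu. \tag{B4}$$

In $F_X$ and $F_\mu$ the slot is pinned to $D'_X/(2\|D'_X\|)$ and $O_\mu/2$, respectively. These words have $m-1$ free slots and order at most $n$, and their anchors contain $S$.

The first sum in Eq. (B4) contributes at most $2s\Lambda a_{m-1}$. Divide the links in the second sum into strong ones, with $\ell w_\mu>1$, and the remaining weak ones. Let $y$ be the sum of $w_\mu$ over the strong links, and $v$ the sum of $w_\mu^2$ over the weak links. Equation (2) gives

$$y+\ell v\le s\Lambda,\qquad v\le s\Lambda^2.$$

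Use the triangle inequality for the strong links. For the weak links use Lemma 2, with $a=a_{m-1}$ and, by Eq. (B2), $b=2(m-1)a_{m-2}+\ell a_{m-1}$. Then

$$\|F\|_*\le2\big(s\Lambda+y+\sqrt v+2\ell v\big)a_{m-1}+8(m-1)v\,a_{m-2}.$$

The expression in parentheses is at most $4s\Lambda$, and $sm\le n^2/4$. Therefore

$$a_m\le8n\Lambda\,a_{m-1}+2n^2\Lambda^2a_{m-2}. \tag{B5}$$

Since $8\cdot9+2<9^2$, induction gives $a_m\le(9n\Lambda)^m$. This proves Lemma 1. ∎

## Appendix C: Finite drive amplitude: additional details

### Floquet-Magnus coefficients

Let $K(\theta)=H(\theta T)$ for $0\le\theta\le1$. Each $K(\theta)$ is an allowed free slot. For real $z$, let $U_z(\theta)$ solve $i\partial_\theta U_z=zKU_z$ with $U_z(0)=1$. The Floquet operator is $U=U_T(1)$.

For each finite sample and small $|z|$, we have $U_z(1)=e^{-iz\Omega(z)}$ with $\Omega(z)=\sum_kz^k\Omega_k$ and $\Omega_0=H$. We use the known formula [4,14]

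$$\Omega_k=\sum_{\pi\in S_{k+1}}c_\pi\int_{0<\theta_1<\dots<\theta_{k+1}<1}\!\!d\boldsymbol\theta\ \mathrm{ad}_{K(\theta_{\pi(k+1)})}\cdots\mathrm{ad}_{K(\theta_{\pi(2)})}K(\theta_{\pi(1)}). \tag{C1}$$

Here $|c_\pi|=j!\,(k-j)!/[(k+1)^2k!]\le(k+1)^{-2}$, where $j$ is the number of ascents of $\pi$.

The innermost commutator can be written as $[K(\theta),K(\theta')-K(\theta)]$, and this difference contains only drive terms. For $k\ge1$, it follows that $\Omega_k$ is a combination of weight $2gM/(k+1)^2$ of strings with $k$ free slots, each anchored at one site.

### An exact remainder

Iterating the Heisenberg equation gives, for any operator $X$ and any $p\ge1$,

$$U_z(1)^\dagger XU_z(1)=\sum_{r<p}z^r\mathcal L_rX+z^p\mathcal R_pX,$$

where

$$\mathcal R_pX=i^p\int_{1>\theta_1>\dots>\theta_p>0}\!\!d\boldsymbol\theta\ U_z(\theta_p)^\dagger\big[\mathrm{ad}_{K(\theta_p)}\cdots\mathrm{ad}_{K(\theta_1)}X\big]U_z(\theta_p).$$

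The map $\mathcal L_r$ is the same expression with $p=r$ and without the unitaries, and $\mathcal L_0X=X$. The integration region has volume $1/p!$.

Suppose $X(z)=\sum_kz^kX_k$ converges and commutes with $U_z(1)$ for small real $z$. Comparing coefficients gives $\sum_{k+r=q}\mathcal L_rX_k=X_q$. Set $X_*=\sum_{k=0}^nT^kX_k$, and expand its $k$th term with $p=n+1-k$ and $z=T$. This yields

$$U^\dagger X_*U-X_*=T^{n+1}\sum_{k=0}^n\mathcal R_{n+1-k}X_k. \tag{C2}$$

The identity is a finite sum and does not require convergence of the series at $z=T$.

### Proof of Theorem 2

Take $X(z)=\Omega(z)$, $H_*=X_*$ and $\Lambda=\Lambda_{\beta+t_0}$. Choose

$$n+2=\lfloor1/(9e\Lambda T)\rfloor.$$

The assumption $\omega\ge20B$ ensures $n\ge1$.

For the term $k=0$ of Eq. (C2), use $[K,H]=-[K,K-H]$, where $K-H$ is the drive. Apart from the conjugating unitaries, the sum in Eq. (C2) is then a combination of strings with $n+1$ free slots and a one-site anchor. Its weight is at most $gM\sum_{p\ge1}1/p!\le2gM$.

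Evaluate Eq. (C2) in the state at the beginning of a period. The conjugating unitaries advance that state to a time $t'\le t_0$ within the period. For any string $Q$,

$$|\mathrm{Tr}[\rho(t')Q]|\le\|Q\,U(t',0)\,\rho(0)^{1/2}\|_2, \tag{C3}$$

and the operator on the right is a word with $\tau\le t_0$. By Lemma 1, the mean absolute change of $\mathrm{Tr}[\rho(t)H_*]$ in one period is at most

$$2gM\,[9(n+2)\Lambda T]^{n+1}\le2gMe^{-(n+1)}\le2e^2gM\,e^{-\omega/154\Lambda}.$$

Sum over the $t\omega/2\pi$ periods. The factor $\omega/B$ is absorbed by weakening the exponential to $e^{-\omega/2B}$, which gives the first line of Eq. (7).

Applying Eq. (C3) to the strings in $\Omega_k$ gives

$$\big\langle|\mathrm{Tr}[\rho(t)(H_*-H)]|\big\rangle\le\frac{gM}2\sum_{k=1}^n[9(k+1)\Lambda T]^k\le\frac92gM\Lambda T\sum_{k\ge1}(k+1)e^{-(k-1)}.$$

This is the second line. ∎

### Proof of Theorem 3

Let $\Lambda=\Lambda_\beta$ and $\eta=\beta gM$. Take $X(z)=e^{-\beta\Omega(z)/2}/\sqrt Z$, where $Z$ is the partition function of $H$, and choose

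$$n+1=\lfloor1/(18e^2\Lambda T)\rfloor\ge2.$$

We have $X_0=\rho^{1/2}$. For $k\ge1$, Duhamel's expansion gives

$$X_k=\sum_{q\ge1}(-\beta)^q\sum_{\substack{k_1+\dots+k_q=k\\k_i\ge1}}\ \int_{\substack{u_0+\dots+u_q=1/2\\ u_i\geq0}}\!\!d\mathbf u\ \rho^{u_0}\Omega_{k_1}\rho^{u_1}\cdots\Omega_{k_q}\rho^{u_q}.$$

Thus $X_k$ is a combination, of some weight $\gamma_k$, of words with $k$ free slots and at most $k$ strings. Each string is anchored at one site. The simplex has volume $2^{-q}/q!$, and the weights of the $\Omega_k$ with $k\ge1$ add up to at most $2gM$. Hence

$$\sum_{k\ge1}\gamma_k\le e^\eta-1. \tag{C4}$$

The map $\mathrm{ad}_K$ acts on these words by the Leibniz rule. On a string it adds one free slot. On a power of $\rho$ it gives

$$[K,\rho^u]=\beta\int_0^u\rho^{u'}[H,K-H]\,\rho^{u-u'}du'.$$

This inserts a new string with one free slot and a one-site anchor. The total weight of these insertions, summed over all powers of $\rho$, is at most $\eta/2$.

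Before each application of $\mathrm{ad}_K$ in Eq. (C2), there are at most $n$ strings. Each application therefore multiplies the weight by at most $n+\eta/2$. The first application to $X_0$ multiplies it by at most $\eta/2$. Using $(n+\eta/2)^p/p!\le e^{n+\eta/2}$, the total weight in Eq. (C2) is at most

$$(\eta/2+e^\eta-1)\,e^{n+\eta/2}\le(e^{2\eta}-1)\,e^n.$$

Every resulting word has $n+1$ free slots and order at most $2(n+1)$. The conjugating unitaries do not change the Hilbert-Schmidt norm, so Lemma 1 applies with $\tau=0$:

$$\begin{aligned}\|U^\dagger X_*U-X_*\|_*&\le(e^{2\eta}-1)\,e^n\,[18(n+1)\Lambda T]^{n+1}\\&\le(e^{2\eta}-1)\,e^{-(n+2)}\le(e^{2\eta}-1)\,e^{-\omega/9B}.\end{aligned} \tag{C5}$$

Lemma 1 and Eq. (C4) also give

$$\|X_*-\rho^{1/2}\|_*\le\sum_{k=1}^n\gamma_k(18k\Lambda T)^k\le18\Lambda T\,(e^\eta-1). \tag{C6}$$

For $t=jT$ we have $\rho(t)^{1/2}=U^j\rho^{1/2}U^{-j}$. Unitary invariance and the triangle inequality give

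$$\Delta(t)\le2\|X_*-\rho^{1/2}\|_2+j\,\|U^\dagger X_*U-X_*\|_2.$$

Equations (C5) and (C6) now prove Eq. (9). ∎

The trace norm bound follows by writing $\rho(t)-\rho$ as a difference of squares and applying Hölder's inequality. The statement about energy measurements follows from Markov's inequality and

$$\Delta(t)^2=\sum_{a,b}p_a\,|U(t,0)_{ba}|^2\,\big(1-e^{-\beta(E_b-E_a)/2}\big)^2.$$

## Appendix D: Examples showing optimality

In both examples, only the links joining a central spin $0$ to other spins $j$ have nonzero couplings.

### Dependence on temperature

Let $H=\sum_jJ_{0j}\sigma_0^z\sigma_j^z$ and $V=\sigma_0^x$, where $J_{0j}=\pm w_j$ with equal probability and $w_j=r_{0j}^{-\alpha}$. In the Gibbs state, the variables $\xi_j=-\mathrm{sgn}(J_{0j})\sigma_0^z\sigma_j^z$ are independent, with means $\tanh\beta w_j$. Flipping the central spin costs $2h$, where $h=\sum_jw_j\xi_j$.

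The thermal variance of $h$ is at most $v_0=\sum_jw_j^2$. Its mean satisfies

$$\bar h=\sum_jw_j\tanh\beta w_j\ge\tanh(1)\sum_j\min(w_j,\beta w_j^2).$$

By Appendix A, $\bar h$ has the order of the right side of Eq. (3) when $\beta$ and the volume are large. In particular, $\bar h^2\ge8v_0$ in this regime.

Chebyshev's inequality then gives $2h\ge\bar h$ with probability at least $1/2$. Also $\beta\bar h\ge\bar h^2/v_0\ge8$. Each such configuration contributes to Eq. (4) with the factor $1-e^{-2\beta h}$, so

$$\sigma([\bar h])\ge\frac\pi2\,(1-e^{-8})>1.$$

This proves Theorem 4(a). ∎

### Dependence on time

Take the $L=\lceil c_1\omega^{d/(d-\alpha)}\rceil$ sites nearest to the origin, and set $w=\omega/L$. For a large enough constant $c_1$, all these sites satisfy $w\le r_{0j}^{-\alpha}$. Let $J_{0j}=\pm w$ with equal probability, and

$$H(t)=\sigma_0^z\sum_jJ_{0j}\sigma_j^z+w\sum_j\sigma_j^x+\sigma_0^x\cos\omega t+\sigma_0^y\sin\omega t.$$

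Initially $\sigma_0^z=-1$ and all $\sigma_j^x=-1$. Conjugation by $\sigma_j^x$ reverses $J_{0j}$ and changes neither the other terms nor the initial state. We may therefore take all $J_{0j}=w$.

In the frame in which the drive is static, the state $\phi(t)$ evolves under $\mathcal A+D$, where

$$\mathcal A=\sigma_0^z(h-\omega/2)+\sigma_0^x,\qquad h=w\sum_j\sigma_j^z,\qquad D=w\sum_j\sigma_j^x.$$

Let $q(t)$ be the probability that $\sigma_0^z=+1$. Conservation of $\mathcal A+D$ shows that the expectation of $H$ has increased by at least $\omega q(t)-1$ at time $t$. Define

$$t_1=\frac{\pi}{2\sqrt2\,w}=O(\omega^{\alpha/(d-\alpha)}),\qquad\bar q=\max_{t\le t_1}q(t).$$

We will show that $\bar q\ge1/21-o(1)$ as $\omega\to\infty$.

*Motion of the outer spins.* Spin $j$ is acted on by $w(\sigma_j^x-\sigma_j^z)+w(\sigma_0^z+1)\sigma_j^z$. The first term alone rotates its Bloch vector from $(-1,0,0)$ to $(0,0,1)$ in time $t_1$. The second changes the velocity of that vector by at most $4w\bar q$. The error at time $t_1$ is thus at most $4w\bar qt_1\le5\bar q$.

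It follows that the nonnegative operator $\omega-h$ has expectation at most $5\bar q\omega$ at time $t_1$. By Markov's inequality, $h\ge3\omega/4$ and $\sigma_0^z=-1$ hold together with probability at least $1-21\bar q$.

Let $P$ project onto the positive spectrum of $\mathcal A$. Diagonalizing the $2\times2$ blocks of $\mathcal A$ at fixed $h$ gives

$$\|P\phi(t_1)\|\le\sqrt{21\bar q}+O(1/\omega). \tag{D1}$$

At time zero, $h$ has mean zero and variance $\omega^2/L\to0$, while $\sigma_0^z=-1$. The same diagonalization gives $\|P\phi(0)\|\to1$.

*Adiabatic conservation of $P$.* In the interaction picture of $D$, the Hamiltonian is $\mathcal A(t)=e^{iDt}\mathcal Ae^{-iDt}$. It satisfies $\mathcal A(t)^2\ge1$ and

$$\|\partial_t^j\mathcal A(t)\|\le\omega(2w)^j\le\epsilon^j\quad(j\ge1),\qquad\epsilon=\frac{2\omega^2}L=O\big(\omega^{-(2\alpha-d)/(d-\alpha)}\big).$$

We apply the standard adiabatic iteration [15], recalling it to show that its constants do not depend on $L$. The positive spectral projector of a Hermitian matrix $Q$ is

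$$P[Q]=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\infty}^\infty(Q-iy)^{-1}dy.$$

When $Q^2\ge1/4$, this formula bounds each derivative of the map $Q\mapsto P[Q]$ by a constant independent of the dimension. Define

$$\Gamma_{-1}=0,\qquad P_r=P[\mathcal A(t)-\Gamma_{r-1}],\qquad\Gamma_r=i[\dot P_r,P_r].$$

For fixed $r$ and small $\epsilon$, we claim that $\partial_t^j(\Gamma_r-\Gamma_{r-1})=O(\epsilon^{r+j+1})$ for every fixed $j\ge0$. The chain rule gives this for $r=0$. If it holds up to $r$, the derivative bounds on $P[\cdot]$ give $\partial_t^j(P_{r+1}-P_r)=O(\epsilon^{r+j+1})$. Each term in

$$\Gamma_{r+1}-\Gamma_r=i[\dot P_{r+1}-\dot P_r,P_{r+1}]+i[\dot P_r,P_{r+1}-P_r]$$

contains one more time derivative, which proves the claim for $r+1$.

Since $i\dot P_r=[\Gamma_r,P_r]$, the evolution generated by $\mathcal A(t)-\Gamma_{r-1}+\Gamma_r$ transports $P_r$ exactly. This generator differs from $\mathcal A(t)$ by $O(\epsilon^{r+1})$, and $P_r-P_0=O(\epsilon)$. The expectation of $P$ therefore changes by $O(\epsilon+\epsilon^{r+1}t_1)$ up to time $t_1$.

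Because $\alpha>d/2$, $\epsilon$ decays as a power of $\omega$, and this error tends to zero for a large enough fixed $r$. Hence $\|P\phi(t_1)\|\to1$, and Eq. (D1) gives $\bar q\ge1/21-o(1)$.

Finally, $|\dot q|\le1$, so passing to the preceding multiple of $T$ changes $q$ by at most $T$. For large $\omega$, the energy absorbed by that time exceeds $\omega/25$. This proves Theorem 4(b). ∎
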